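# Spin-flip transition and surface layering in antiferromagnetically coupled multilayers with four-fold anisotropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** In antiferromagnetically coupled superlattices with four-fold in-plane anisotropy, the approach to saturation is shaped by the missing exchange bonds at the surfaces. We analyse the global energy minima of the standard model at finite anisotropy $K$. For bilinear exchange $J$, an easy-axis field and any number of layers $N\ge3$, saturation is continuous if and only if $K/J\le[1+\cos(\pi/N)][1+2\cos(\pi/N)]/15$. For every $K>2J/5$ the saturated phase wets both surfaces of a thick stack, forming films whose thickness diverges logarithmically. For $K\ge2J$ these films grow through an asymptotically geometric sequence of first-order transitions, and the number of jumps grows as $\ln N$. The same holds for every oblique field direction at sufficiently strong finite anisotropy, with or without biquadratic exchange. The number of phases is therefore unbounded, in contrast to the limit $K=\infty$.

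## I. Introduction

Superlattices such as Fe/Cr(001), Co/Cu(001) and Fe/MgO(001) combine antiferromagnetic interlayer coupling with four-fold anisotropy in the layer plane. The ratio of the two energies depends on the layer thicknesses and covers a wide range. Because the outermost layers have only one neighbour, field-induced states vary across the stack [1,2].

The two-layer system was studied by Dieny *et al.* [3], who found that its transition into the saturated (*flip*) phase becomes discontinuous at $K=J/5$. Rößler and Bogdanov [4] extended that phase diagram to all in-plane field directions and surveyed thicker stacks. For $K=\infty$ they obtained a short list of phases that does not depend on $N$. Their numerical results for $N\le20$ indicated that the same phases govern strong finite anisotropy.

For isotropic chains, the saturation field and its soft mode are known in closed form [5], and the field has been measured in layered crystals [6]. With four-fold anisotropy, recent work still estimates the saturation field by comparing trial states [7].

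Here we obtain three results for global minima at finite anisotropy:

1. the exact tricritical anisotropy for every $N\ge3$;
2. the structure of thick stacks below a first-order spin-flip;
3. an unbounded sequence of transitions that is absent at $K=\infty$.

The last two have close relatives. Logarithmic growth of a surface film at a first-order transition is familiar from Lipowsky's surface-induced disorder [8], and layering from adsorption theory [9]. Micheletti and Yeomans [10] showed, by an expansion in inverse anisotropy, that spin softening produces infinitely many layering transitions in a ferromagnetic chain with an imposed interface. Sequences of transitions also occur below the spin-flop field of uniaxial antiferromagnetic chains, although none was found inside their spin-flop phase [11]. In the present problem the interfaces arise spontaneously at free surfaces of the canted phase, and no expansion in $1/K$ is needed to follow them.

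Section II defines the model, and Sec. III determines the order of the spin-flip. Section IV establishes the properties of the two-layer system that Sec. V needs for thick stacks.

## II. The energy and its bulk phases

We use the model of Ref. [4] with identical, homogeneously magnetized layers. Up to a constant,

$$
\Phi_N=\sum_{i=1}^{N}U(\theta_i)+\sum_{i=1}^{N-1}W(\theta_i-\theta_{i+1}),\tag{1}
$$

$$
U(\theta)=-H\cos(\theta-\psi)-\frac K8\cos4\theta,\qquad W(x)=J\cos x+\tilde J\cos^2x .
$$

Here $\psi$ is the field direction, $J>2\tilde J\ge0$, and $N$ may be even or odd. We choose units with $J+2\tilde J=1$. Then $|W''|\le1$ and $W''(0)=-1$. The function $W$ is maximal at $0$, and $W'$ vanishes only at $0$ and $\pi$. Equilibrium states satisfy

$$
U'(\theta_i)+W'(\theta_i-\theta_{i-1})+W'(\theta_i-\theta_{i+1})=0,\tag{2}
$$

with one exchange term omitted at each surface. A *ground state* is a global minimum of (1). Its moment $M=\sum_i\cos(\theta_i-\psi)$ is nondecreasing in $H$, because $\min\Phi_N$ is concave in $H$.

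The bulk phases minimize

$$
b(\theta,\theta')=\tfrac12[U(\theta)+U(\theta')]+W(\theta-\theta'),\tag{3}
$$

which is half the energy of a two-layer with doubled exchange. We call a field $H_c$ a *regular spin-flip point* if the following hold:

- $b$ has exactly three global minima, the flip state $(\theta_F,\theta_F)$ and the canted states $(\alpha,\beta)$, $(\beta,\alpha)$, with $\theta_F,\alpha,\beta$ distinct;
- their Hessians are positive definite;
- $\Delta=m_F-m_C>0$, where $m_F=\cos(\theta_F-\psi)$ and $m_C=\frac12[\cos(\alpha-\psi)+\cos(\beta-\psi)]$.

The term "canted" includes the symmetric spin-flop state. Positivity of the flip Hessian means $U''(\theta_F)>4$, so an inverse decay length $\kappa>0$ is defined at $H_c$ by

$$
2\cosh\kappa=U''(\theta_F)-2 .\tag{4}
$$

We call the point *stiff* if, for all $\theta',\theta''$, the function $U(\theta)+W(\theta-\theta')+W(\theta-\theta'')$ has second derivative greater than $2$ at each of its global minima in $\theta$. Both properties are verified in Sec. IV.

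## III. Order of the spin-flip transition for any number of layers

Let $\tilde J=0$, $\psi=0$ and $N\ge3$. Negative $K$ describes a field along a hard axis. Define

$$
\mu=\cos\frac\pi N,\qquad K_N=\frac{(1+\mu)(1+2\mu)}{15},\qquad H_N=2(1+\mu)-2K .\tag{5}
$$

We show that *for $K\le K_N$ the stack saturates continuously at $H_N$, whereas for $K>K_N$ it saturates with a jump at a field above $H_N$.* A Landau expansion cannot exclude a transition to a distant minimum, so we bound the energy of all configurations.

### A. Decomposition of the energy into bonds

Put $s_i=|\sin(\theta_i/2)|$ and $c_i=|\cos(\theta_i/2)|$. Then

$$
\tfrac18(1-\cos4\theta)=4s^2-20P(s^2),\qquad P(y)=y^2-\tfrac45y^3(2-y),
$$

and $0<P(y)\le y^2$ for $0<y\le1$. Since $cc'\le1-(s^2+s'^2)/2$,

$$
1-\cos(\theta-\theta')\le2(sc'+s'c)^2\le2(s+s')^2(1-ss').
$$

Let $\Phi_N^F$ be the energy of the flip state. At $H=H_N$ these relations give

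$$
\tfrac12(\Phi_N-\Phi_N^F)\ge\sum_i\big[2(1+\mu)s_i^2-10KP(s_i^2)\big]-\sum_{\rm bonds}(s+s')^2(1-ss').\tag{6}
$$

For small angles of alternating sign, (6) is an equality up to sixth-order terms.

We share the single-layer terms among the bonds using the soft mode $v_i=\sin[(2i-1)\pi/2N]$ of Ref. [5]. At each site the two ratios $\rho=v_{i\pm1}/v_i$ add up to $2\mu$, and a missing neighbour corresponds to $\rho=-1$. On real bonds, therefore,

$$
(1+2\mu)^{-1}\le\rho\le1+2\mu .\tag{7}
$$

The weights $1+\rho$ of the real bonds at a site add up to $2(1+\mu)$. For the nonlinear term we use the weights

$$
\Gamma(\rho)=\rho\,\gamma(\rho),\qquad\gamma(\rho)=(1+\rho)\Big(1+\frac{1-\rho}{3\mu}\Big).
$$

Direct substitution gives

$$
\Gamma(-1)=0,\quad\Gamma(\rho)+\Gamma(2\mu-\rho)=10K_N,\quad\Gamma(\rho)+\rho^4\Gamma(1/\rho)=\rho(1+\rho)^2 .\tag{8}
$$

By the first two identities, (6) becomes

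$$
\tfrac12(\Phi_N-\Phi_N^F)\ge\sum_{\rm bonds}B+10(K_N-K)\sum_iP(s_i^2),\tag{9}
$$

where, with $\rho=v'/v$,

$$
B=\rho(s-s'/\rho)^2+ss'(s+s')^2-\Gamma(\rho)P(s^2)-\Gamma(1/\rho)P(s'^2).
$$

### B. Positivity of the bond terms

For $\frac12\le\mu<1$ and $\rho$ in the range (7),

$$
0<\gamma\le\min(1+2\rho,\ 5/2).\tag{10}
$$

Positivity follows from $\rho-1\le2\mu$. The bound $\gamma\le1+2\rho$ is equivalent to $1/\rho-\rho\le3\mu$, and (7) gives $1/\rho-\rho\le4\mu(1+\mu)/(1+2\mu)\le3\mu$. Finally, $\gamma\le(1+\rho)(4-\rho)/3\le25/12$ for $\rho\ge1$, and $\gamma\le(1+\rho)(5-2\rho)/3\le49/24$ for $\rho\le1$.

The term $B$ is unchanged when the two ends of the bond are exchanged. Unless $s=s'=0$, we may thus assume $s>0$ and $s'=\rho\tau s$ with $0\le\tau\le1$. Write $y=s^2$ and $t=1-\tau$. Using $P(s'^2)\le s'^4$ and the last identity in (8),

$$
\frac B{\rho y}\ge t^2+yt\big[\tau+(1+2\rho)\tau^2+(1+\rho)^2\tau^3-\gamma(1+\tau+\tau^2+\tau^3)\big]+\tfrac45\gamma y^2(2-y).
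$$

By (10), the net coefficients of $\tau^2$ and $\tau^3$ are nonnegative. Dropping these terms leaves

$$
\frac B{\rho y}\ge t^2+yt(1-t)-\gamma yt(2-t)+\tfrac45\gamma y^2(2-y).
$$

The right side is linear in $\gamma$ and nonnegative at $\gamma=0$. At $\gamma=5/2$ it equals

$$
(1+\tfrac32y)\,t^2-4yt+2y^2(2-y),
$$

a quadratic in $t$ with discriminant $-4y^3(4-3y)<0$. Hence $B>0$ unless $s=s'=0$.

### C. Tricritical point

For $K\le K_N$, (9) shows that the flip state is the unique ground state at $H_N$, and hence at all higher fields. Now consider the configuration $\theta_i=2(-1)^i\arcsin(\zeta v_i)$ with small $\zeta$. On every bond it has $\tau=1$ and $B=O(\zeta^6)$, so

$$
\tfrac12(\Phi_N-\Phi_N^F)=(H-H_N)\zeta^2\sum_iv_i^2+10(K_N-K)\zeta^4\sum_iv_i^4+O(\zeta^6).\tag{11}
$$

The flip state is thus unstable below $H_N$. By compactness and uniqueness at $H_N$, all ground states converge to it as $H\to H_N$, and the transition is continuous.

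For $K>K_N$, (11) is negative at $H_N$, so saturation occurs at some $H_s>H_N$. There the flip state has a positive definite Hessian and is the only equilibrium in a fixed neighbourhood, so the moment jumps.

For $N=4,6,8,12$, Eq. (5) gives $K_N/J\approx0.275,\ 0.340,\ 0.365,\ 0.384$, with bulk limit $2/5$. In the interval $K_N<K<2/5$ the finite stack saturates discontinuously although the bulk does not.

## IV. First-order spin-flip in two-layer systems

### A. Magnetic field along easy directions

For $\tilde J=\psi=0$, *the spin-flip point is regular for all $K>2/5$ and stiff for all $K\ge2$.* Its parameters are $\theta_F=0$, $\beta=-\alpha$ and

$$
\cos\alpha=c=\frac{\sqrt{1+6/K}-1}{3},\qquad H_c=\frac{4(1+c)^2}{2+3c},\qquad\Delta=1-c .\tag{12}
$$

The field $H_c$ is the transition field of Ref. [4] with $J$ doubled. We must show that no asymmetric state competes.

Here $0<c<1$, $H_c>2$, and for all $z$

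$$
H_c-(1+z)(2-Kz^2)=K(z-c)^2(z+1+2c).\tag{13}
$$

For given $a=|\theta|$ and $a'=|\theta'|$ in $[0,\pi]$, opposite signs minimize $b$. Put $\phi=(a+a')/2$, $\chi=(a-a')/2$, $p=\cos\phi$ and $q=\cos\chi\ge|p|$. Away from the flip state define

$$
D=2(1-pq)>0,\qquad r=\frac{q-p}{1-pq},\qquad z=pr,\qquad T=\sin^22\phi .
$$

Then $F=2[b-b(0,0)]$ is

$$
F=D[H_c-2(1+z)]+\tfrac K4(\sin^22a+\sin^22a').
$$

If $p\le0$, then $z\le0$ and $F>0$. If $p>0$, we use $Dz^2(1+z)=Tr^2/2$ and (13) to obtain

$$
F=KD(z-c)^2(z+1+2c)+\tfrac K2R,\qquad R=T(1-r^2)-(2T-1)\sin^22\chi .\tag{14}
$$

Because $0<4pq(1-pq)\le1$,

$$
1-r^2=\frac{(1-p^2)(1-q^2)}{(1-pq)^2}\ge T\sin^22\chi ,
$$

and so $R\ge(1-T)^2\sin^22\chi\ge0$.

If $\chi\ne0$, then $R=0$ requires $T=1$ and $pq=1/2$. This gives $p=q$ and $z=0\ne c$. Hence $F$ vanishes only for $\chi=0$, $\phi=\alpha$.

At that point the first term of (14) has positive curvature in $\phi$. The coefficient of $\chi^2$ in $R$ is

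$$
T\,\frac{1+c}{1-c}\,[1-16c^2(1-c)^2]+4(1-T)^2 .
$$

It is positive, since its two nonnegative terms vanish only at $c=1/2$ and $c=1/\sqrt2$, respectively. For the flip state, (13) at $z=1$ gives

$$
U''(0)-4=4\sinh^2(\kappa/2)=2K(1-c)^2(1+c)>0.\tag{15}
$$

This establishes regularity.

For stiffness, consider one layer in the local field $\mathbf h=\mathbf H-\mathbf m'-\mathbf m''$, where $\mathbf m',\mathbf m''$ are the unit moments of its neighbours. We have $|h_y|\le2$. By square symmetry we may take $\mathbf h=(h_1,h_2)$ with $h_1\ge h_2\ge0$ and $h_2\le2$, and a minimizing angle $0\le\theta\le\pi/4$. Stationarity gives

$$
\tfrac K2\sin4\theta=h_2\cos\theta-h_1\sin\theta\le h_2(\cos\theta-\sin\theta).
$$

At $\theta=\pi/4$ this forces $h_1=h_2$, and the curvature is then at most $2\sqrt2-2K$. Thus for $K>\sqrt2$ no layer can point along a hard axis.

For $\theta<\pi/4$, with $x=\sin2\theta$, we obtain $Kx\sqrt{1+x}\le h_2\le2$. The curvature is

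$$
2K\cos4\theta+h_1\cos\theta+h_2\sin\theta\ge K(2+x-3x^2).
$$

For $K\ge2$ we have $x^2(1+x)\le1$, hence $x<0.76$ and $2+x-3x^2>1$. This establishes stiffness.

### B. Oblique magnetic fields

*For each $0<\psi<\pi/4$ and each admissible $\tilde J$, a regular and stiff spin-flip point exists at all sufficiently large $K$.*

As $K\to\infty$ at bounded field, the global minima of $b$ approach pairs of easy directions. Near each pair there is a unique nondegenerate local minimum, whose energy and moment converge to those of the pair. The lowest limiting energies of parallel, perpendicular and antiparallel pairs are

$$
J+\tilde J-H_x,\qquad-\tfrac12(H_x+H_y),\qquad\tilde J-J .
$$

The first two cross at $H_x-H_y=2(J+\tilde J)$, with $\Delta=(\cos\psi-\sin\psi)/2>0$. Their common value $-J-\tilde J-H_y$ lies strictly below all other pair energies. By the implicit function theorem, the crossing persists at large finite $K$.

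We have $\alpha\ne\theta_F$, because $U'(\alpha)=-2W'(\alpha-\beta)\ne0$ while $U'(\theta_F)=0$. Likewise $\beta\ne\theta_F$. Stiffness holds because the single-layer curvature grows as $2K$.

## V. Magnetization processes in thick multilayers

Fix a regular spin-flip point and put $\delta=H_c-H$. We consider $|\delta|\le\delta_0$, where $\delta_0$ is small and independent of $N$. All constants and error terms are uniform in $N$, and $o(\cdot)$ refers to $\delta\to0$. We write $x\asymp y$ when $x/y$ lies between two positive constants.

### A. Exchange cut and the structure of the ground states

We show that *every nonuniform ground state consists of a canted core, two interfaces of bounded width, and a flipped film at each surface.*

Continue $\theta_F,\alpha,\beta$ as local minima to the field $H$, and set $g=b-b(\alpha,\beta)$. A flipped bond then costs

$$
\epsilon=g(\theta_F,\theta_F)=\Delta\,\delta+O(\delta^2).
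$$

Introduce fictitious layers $\theta_0=\theta_{N+1}=\theta_F$. Up to a configuration-independent term, (1) equals

$$
E=\sum_{i=0}^Ng(\theta_i,\theta_{i+1})+w(\theta_1)+w(\theta_N),\qquad w(\theta)=W(0)-W(\theta-\theta_F)\ge0 .\tag{16}
$$

A free surface therefore acts as a boundary clamped in the flip phase, with an extra penalty $w$ for deviating from it. The uniform state has $E=(N+1)\epsilon$ and is the ground state for $\delta\le0$. From now on $\delta>0$, so $g\ge0$.

Choose a small radius $r_0$. We call a bond *flipped* or *canted* if its two angles lie within $r_0$ of the corresponding minimum of $b$, and a *defect* otherwise. Flipped bonds cost at least $\epsilon$, and defects at least a constant $g_0>0$. Flipped and canted bonds cannot be adjacent.

Inside a run of flipped or canted bonds, deviations from the bulk angles decay exponentially with distance from the ends of the run. To see this, multiply each deviation by the square root of the corresponding diagonal entry of the Hessian of $b$. For the rescaled deviations $\xi_i$, Eq. (2) gives

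$$
|\xi_i|\le\tfrac\nu2(|\xi_{i-1}|+|\xi_{i+1}|),\qquad\nu=\frac{|b_{12}|}{\sqrt{b_{11}b_{22}}}+O(r_0)<1,\tag{17}
$$

and iteration gives the decay.

An *interface* is a sequence $(u_i)_{i\in\mathbb Z}$ that tends to $\theta_F$ on the left and to a canted state on the right. Let $\sigma\ge g_0$ be the infimum of $\sum_i g(u_i,u_{i+1})$ over interfaces at $\delta=0$. Placing two truncated, nearly optimal interfaces in the stack gives

$$
\min E\le2\sigma+o(1)\tag{18}
$$

as $\delta\to0$ and $N\to\infty$. If needed, one extra flipped layer matches the sublattices in the core.

A nonuniform ground state contains a defect and has $E\le(N+1)\epsilon$. It therefore has at least $(g_0-\epsilon)/\epsilon$ canted bonds, and $N\ge\mathrm{const}/\delta$. By (18), its number of defects is bounded.

Take any sequence of such states with $\delta\to0$, extended by $\theta_F$ beyond the surfaces. Along a subsequence, the defects form clusters of bounded width at diverging distances, and the angles seen from each cluster converge. Each limit has finite energy and hence approaches a bulk phase on either side. It costs at least $\sigma$ if it joins a flipped run to a canted run, and at least $g_0$ otherwise.

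There are at least two clusters of the first kind, and all terms of (16) are nonnegative. So (18) permits exactly two clusters. It also forces their limits to be *minimal* interfaces, of energy $\sigma$, and forces $\theta_1,\theta_N\to\theta_F$. This proves the stated structure and gives $E=2\sigma+o(1)$.

### B. Growth of the flipped surface films

Let $(\ell,\ell+1)$ be the first defect counted from a surface. We show that

$$
\ell=\frac1{2\kappa}\ln\frac1\delta+O(1),\qquad|\theta_1-\theta_F|\asymp\sqrt\delta .\tag{19}
$$

First, no layer lies near $\theta_F+\pi$. The inequality $b(\theta_F,\theta_F+\pi)>b(\theta_F,\theta_F)$ means $H\cos(\theta_F-\psi)>2J$. Reversing layer $i$ changes the energy by at most $2H\cos(\theta_i-\psi)+4J$, which is negative near $\theta_F+\pi$.

Since $W'$ vanishes only at $0$ and $\pi$, Eq. (2) now yields a propagation rule: if $\theta_{i-1}$ and $\theta_i$ equal or tend to $\theta_F$, so does $\theta_{i+1}$. At the surface, $\theta_1$ alone suffices. Consequently $\theta_1\ne\theta_F$ and $\ell\to\infty$.

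In the film put $\eta_i=(-1)^i(\theta_i-\theta_F)$ and $\lambda_i=\eta_{i+1}/\eta_i$. For $i<\ell$, Eq. (2) reads

$$
\lambda_1=2\cosh\kappa+1+O(r_0+\delta),\qquad\lambda_i=2\cosh\kappa-\frac1{\lambda_{i-1}}+O\Big(\delta+\max_{|j-i|\le1}|\eta_j|\Big).
$$

For small $r_0$ and $\delta_0$, induction gives $\lambda_i\ge e^{\kappa/2}$. Hence $\sum_i|\eta_i|$ is bounded, and

$$
|\lambda_i-e^\kappa|\le e^{-\kappa}|\lambda_{i-1}-e^\kappa|+O(\delta+|\eta_{i+1}|).
$$

Moreover, $|\eta_\ell|$ stays away from zero, since otherwise the propagation rule would make the next bond flipped. Multiplying the ratios gives

$$
\ln(1/|\eta_1|)=\kappa\ell+O(1+\delta\ell).\tag{20}
$$

Two comparisons at fixed $N$ determine $\eta_1$. The core has length at least $\mathrm{const}/\delta$. By (17), inserting or removing a canted pair at its centre changes $E$ by $o(\delta)$.

- Remove such a pair and add two layers at angle $\theta_F$ outside the surface. The change in (16) is $2\epsilon-w(\theta_1)+o(\delta)$.
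- Remove the two outermost layers and insert a pair at the centre. The change is at most $-2\epsilon+O(\eta_3^2)+o(\delta)$.

Neither change can be negative. Since $w(\theta_1)\simeq\eta_1^2/2$ and $\eta_3=O(\eta_1)$, we obtain $\eta_1^2\asymp\delta$. With (20), this proves (19).

A nonuniform ground state thus has $M=Nm_C+O(\ln N)<Nm_F$. Its energy relative to the uniform state decreases with $\delta$, so there is a single crossing $\delta=\delta_N$. Comparing $(N+1)\epsilon$ with $2\sigma+o(1)$ locates the spin-flip field of the stack:

$$
H_s(N)=H_c-\frac{2\sigma}{\Delta N}+o(1/N).\tag{21}
$$

Just below this field, each film contains $(\ln N)/2\kappa+O(1)$ layers.

### C. Sequence of layering transitions

Assume now that the point is also stiff. We show that *the magnetization curve approaches a staircase that repeats in $\ln\delta$*:

$$
M-Nm_C(H)=\Sigma(\delta)+o(1),\qquad\Sigma(e^{-2\kappa}\delta)=\Sigma(\delta)+2\Delta .\tag{22}
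$$

The step function $\Sigma$ depends on $N$ only through its parity. Equation (22) holds for $\delta>\delta_N$ whenever $\ln\delta$ stays a fixed distance from the steps.

In a minimal interface every layer minimizes its own energy. Stiffness and $|W''|\le1$ then make the Hessian strictly diagonally dominant, with a uniform margin by compactness. Its inverse is bounded in the supremum norm and decays exponentially away from the diagonal, as in Aubry's anti-integrable continuation [12]. Minimal interfaces are therefore isolated. The cluster argument and (17) show that they form a compact set up to translation. Hence there are only finitely many up to translation.

By the propagation rule, the left tail of a minimal interface $u$ is not identically $\theta_F$. It lies on the unstable manifold of the hyperbolic fixed point $\theta_F$ of (2), so

$$
u_i-\theta_F\simeq A(u)(-e^\kappa)^{i-1}\quad(i\to-\infty),\qquad A(u)\ne0 .
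$$

Define

$$
X(u)=\tfrac12(1-e^{-2\kappa})A(u)^2,
$$

$$
S(u)=\lim_{k\to\infty}\Big\{\sum_{i\ge-k}\Big[\frac{\cos(u_i-\psi)+\cos(u_{i+1}-\psi)}2-m_C\Big]-k\Delta\Big\}.
$$

Moving $u$ one layer inward multiplies $X$ by $e^{-2\kappa}$ and adds $\Delta$ to $S$.

Call two minimal interfaces $u,u'$ *compatible* if $u_i$ and $u'_{N+1-i}$ have the same sublattice order in the core. Suppose $X(u),X(u')\asymp\delta$, and join them at the centre of the stack. The result solves (2) up to errors $O(\sqrt\delta)$. By the implicit function theorem there is a unique nearby equilibrium at each field between $H$ and $H_c$. By Secs. V A and V B, every nonuniform ground state lies on one of these branches.

We first find the energy of a branch at $H_c$. Near the surface, the harmonic approximation has relative error $o(1)$. With $A=A(u)$, there are three contributions:

- Cutting off the tail removes the energy $\frac12A^2\sinh\kappa$.
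- The terms $g(\theta_F,u_1)+w(u_1)$ add $\frac12A^2(1+\cosh\kappa)$.
- The missing bond leaves a torque of magnitude $(1+e^{-\kappa})|A|$ on a surface of stiffness $1+e^\kappa$. Relaxation lowers the energy by $\frac12A^2e^{-\kappa}(1+e^{-\kappa})$.

The net change is $X(u)$, so $E=2\sigma+X(u)+X(u')+o(\delta)$ at $H_c$.

Along the branch, stationarity gives

$$
\frac{dE}{d\delta}=M+m_F-(N+1)m_C=S(u)+S(u')+o(1).\tag{23}
$$

In the last step, surface relaxation changes the moment by $O(\sqrt\delta)$. The field shifts each angle by $O(\delta)$, and by (17) and (19) only $O(\ln(1/\delta))$ layers contribute appreciably to the excess moment.

Integrating (23) and minimizing over branches gives $\min E=2\sigma+f(\delta)+o(\delta)$, where

$$
f(\delta)=\min_{u,u'\ \rm compatible}\big\{X(u)+X(u')+\delta\,[S(u)+S(u')]\big\}.\tag{24}
$$

Shifting either interface by two layers preserves compatibility, so the minimum is indeed attained with $X(u),X(u')\asymp\delta$. Locally, $f$ is thus the lower envelope of finitely many straight lines. Shifting both interfaces by one layer also preserves compatibility, and gives

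$$
f(e^{-2\kappa}\delta)=e^{-2\kappa}\,[f(\delta)+2\Delta\,\delta].\tag{25}
$$

At a fixed distance in $\ln\delta$ from the corners of $f$, lines of other slopes exceed $f$ by a fixed multiple of $\delta$. The ground state then has $S(u)+S(u')=f'(\delta)$. Equations (23) and (25) give (22) with $\Sigma=f'-\Delta$.

The steps are true discontinuities at finite $N$. The values $S(u)+S(u')$ lie in finitely many arithmetic progressions of step $\Delta$, so distinct values differ by at least some $d>0$. For small $\delta_0$, the error in (23) is below $d/8$. Since $M$ is monotonic in $H$ and $m_C$ is continuous, the value changes exactly at those jumps of $M$ that exceed $d/2$.

By (22), each interval of ratio $e^{2\kappa}$ in $\delta$, with ends chosen away from the steps, contains between $1$ and $2\Delta/d$ such jumps. With (21), their number $n(N)$ in $\delta_N<\delta<\delta_0$ satisfies

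$$
\frac{\ln N}{2\kappa}-C\le n(N)\le C\ln N,\tag{26}
$$

with $C$ independent of $N$.

### D. Consequences for real systems

For an easy-axis field and $K=2J$, Eqs. (12) and (15) give $H_c=64J/27$, $\Delta=2/3$ and $e^{2\kappa}\approx17$. Each further period of the staircase then requires a stack about 17 times thicker. This slow growth is consistent with the few phases found in Ref. [4] for $N\le20$. Since $\kappa\to\infty$ with $K$, the limits $K\to\infty$ and $N\to\infty$ give different numbers of phases.

The films grow faster at weaker anisotropy. For $K=J/2$ we have $\kappa\approx0.18$, so each film gains about 2.8 layers when $\delta$ decreases by a factor $e$. Depth-resolved methods such as that of Ref. [2] are suited to test (19). Our results concern laterally homogeneous ground states, and domains or coercivity may obscure individual steps.

For $\sqrt2<K/J<2$ we obtain a weaker form of layering. Here $\alpha>\pi/4$, so the number of layers preceding the first one with $|\theta_i|>\pi/4$ is $\ell+O(1)$. Hard directions are forbidden by Sec. IV A, so this number can change only through a discontinuity of the ground state. By (19), there are at least $\mathrm{const}\cdot\ln N$ such discontinuities. For $2/5<K/J\le\sqrt2$, Eqs. (19) and (21) hold, but we have not determined whether the films grow by jumps.

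## VI. Conclusions

We have determined how multilayers with finite four-fold anisotropy approach saturation.

(i) For bilinear exchange and an easy-axis field, Eq. (5) gives the exact boundary between continuous and discontinuous spin-flips for every $N\ge3$.

(ii) At every regular first-order spin-flip, the cut exchange bonds make the flip phase wet both surfaces. Along an easy axis this includes all $K>2J/5$. The finite-size shift of the saturation field is of order $N^{-1}$ there, compared with $N^{-2}$ for $K<2J/5$.

(iii) For $K\ge2J$ along an easy axis, and for sufficiently strong anisotropy in any oblique field, the films grow through a number of magnetization jumps that increases as $\ln N$. No fixed list of phases therefore describes all stack thicknesses at strong finite anisotropy.
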